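\documentclass[12pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\def\IN{\mathbb{N}}
\def\leftof{<_{\mathrm{L}}}

\begin{document}

\title[Regaining approximability and incompressibility]{Regainingly approximable numbers\\ with incompressible initial segments:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real number $\alpha$ is \emph{regainingly approximable} if it is the limit of a computable nondecreasing sequence of rationals whose $n$-th term is, infinitely often, less than $2^{-n}$ away from $\alpha$. Hertling, H\"olzl and Janicki proved that such a number can satisfy ${K(\alpha\restriction n)>n}$ for infinitely many~$n$. We give a short proof that needs neither a priority argument nor a random number. It uses only two facts about~$K$, namely upper semicomputability and Kraft's inequality. The same proof yields the stronger bound $n+f(n)$ for any given computable $f$ with $\sum_n 2^{-f(n)}=\infty$, which is optimal up to additive constants. We add short proofs of their theorems on Turing degrees and on splitting.

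\smallskip
\noindent
{\bf Keywords:} left-computable numbers; regaining approximability; Kolmogorov complexity; deficiency sets

\smallskip
\noindent
{\bf AMS classification:} 03D32, 68Q30, 03D78, 03D25
\end{abstract}

\maketitle

\section{Introduction}

The limits of computable nondecreasing sequences of rationals are known as the \emph{left-computable} numbers. If the $n$-th term of such a sequence is always within $2^{-n}$ of the limit, then the limit is computable. Asking for this accuracy only infinitely often gives an intermediate notion.

\begin{defi}[Hertling, H\"olzl and Janicki~\cite{HHJ}]
A real number $\alpha$ is \emph{regainingly approximable} if some computable nondecreasing sequence $(a_n)_n$ of rationals has limit $\alpha$ and satisfies $\alpha-a_n<2^{-n}$ for infinitely many~$n$.
\end{defi}

Infinitely many initial segments of such a number have the least possible prefix-free Kolmogorov complexity, up to a constant~\cite[Proposition~6.1]{HHJ}. The subject of this article is the theorem that infinitely many others can nevertheless be incompressible~\cite[Theorem~6.2]{HHJ}.

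The original proof, which is the only one we know of, multiplies the terms of the series for Chaitin's $\Omega$ by weights. A weight is lowered when an incompressible initial segment seems to have appeared, and is raised retroactively when that segment is compressed. The verification takes nine claims. To show that the process settles, it appeals to the Martin-L\"of randomness of $\Omega$ and to Chaitin's theorem that almost all initial segments of a random sequence are incompressible.

We keep from~\cite{HHJ} the plan of alternating between gaining complexity and letting the approximation catch up. However, a finite count replaces the randomness arguments, and the lexicographic order replaces the weights and their revision. Our number is the supremum of a decidable set of binary fractions generated by a single rule, and $a_n$ is the largest of these fractions with at most $n$ digits.

Several ingredients are familiar. Alternating complex blocks with blocks of zeros is the usual way to separate effective Hausdorff dimension from effective packing dimension. Guessing a complex extension among finitely many candidates occurs in the work of Downey and Greenberg~\cite{DG} on packing dimension. Leaving a gap as long as a settling time is a classical device as well; see, for instance, the retraceable sets of Stephan and Teutsch~\cite[Section~2]{ST}, who build on Figueira, Miller and Nies~\cite{FMN}.

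After fixing notation, we proceed in three steps:
\begin{itemize}
\item Section~\ref{section:complexity} contains the complete proof of the theorem.
\item In Section~\ref{section:optimal} we determine by how much the complexity can exceed the length.
\item Section~\ref{section:degrees} is independent of the other two. It shortens the proofs of two further results of~\cite{HHJ}, on c.e.\ Turing degrees and on effective splitting.
\end{itemize}

\section{Notation}

Let $\Sigma^*$ be the set of finite binary strings and $\lambda$ the empty string. For $v,w\in\Sigma^*$, we denote the length of $w$ by $|w|$ and the binary fraction with digits $w$ by $0.w$, where $0.\lambda=0$. We write $v\preceq w$ if $w$ is an extension of $v$, possibly $v$ itself. We write $v\leftof w$ if there is a string $u$ with $u0\preceq v$ and $u1\preceq w$. This relation implies $0.v<0.w$, and it persists when $v$ is extended. For $\alpha\in(0,1)$, the string $\alpha\restriction n$ consists of the first $n$ digits of the binary expansion of $\alpha$ that has infinitely many ones.

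As usual, $K(w)$ is the length of a shortest program for $w$ on a fixed optimal prefix-free machine; see Downey and Hirschfeldt~\cite{DH}. The relation $K(w)\leq k$ is computably enumerable (c.e.). Since the halting programs form a prefix-free set, we have \emph{Kraft's inequality}
\[ \sum_{w\in\Sigma^*}2^{-K(w)}\leq 1. \]

\section{Incompressible Initial Segments}
\label{section:complexity}

\begin{theorem}[{Hertling, H\"olzl and Janicki~\cite[Theorem~6.2]{HHJ}}]
\label{theorem:main}
Some regainingly approximable $\alpha\in(0,1)$ satisfies $K(\alpha\restriction n)>n$ for infinitely many~$n$.
\end{theorem}

The construction does not involve Kolmogorov complexity, so we state it separately.

\begin{lem}
\label{lemma:padding}
Let $P\subseteq\Sigma^*$ have c.e.\ complement, and let $\ell\colon\IN\to\IN$ be computable. Suppose that every string $\sigma$ has an extension in $P$ of length at most $\ell(|\sigma|)$. Then some regainingly approximable $\alpha\in(0,1)$ has infinitely many initial segments in~$P$.
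\end{lem}

\begin{proof}
The idea is to spend $t$ steps on guessing the leftmost way of passing through $P$, and then to append $0^{t+1}1$. If $t$ is too small, the guess lies too far to the left. If $t$ is larger than necessary, the surplus zeros move the result to the left as well. So taking a supremum over all choices of $t$ selects the correct guess.

\smallskip

Formally, let $P[t]$ be the set of strings not enumerated into the complement of $P$ within $t$ steps. Let $F(\sigma,t)$ be the lexicographically least string $\rho$ of length $\ell(|\sigma|)$ such that
\[ \sigma\preceq\tau\preceq\rho\quad\text{for some }\tau\in P[t]. \]
Such strings exist because $P\subseteq P[t]$, and $F$ is computable. As $t$ grows, the finite set of eligible strings $\rho$ can only shrink. Hence $F(\sigma,t)$ is lexicographically nondecreasing in $t$ and eventually constant. Let $t_\sigma$ be the least $t$ at which it has its final value. Put
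\[ G(\sigma,t):=F(\sigma,t)\,0^{t+1}1. \]

Let $W$ be the smallest set of strings that contains $\lambda$ and is closed under $\sigma\mapsto G(\sigma,t)$ for every $t\in\IN$, and define
\[ a_n:=\max\{0.w\colon w\in W\text{ and }|w|\leq n\}. \]
Since $G(\sigma,t)$ has length greater than both $|\sigma|$ and $t$, a finite search finds all members of $W$ of length at most $n$. Thus $(a_n)_n$ is computable, and it is clearly nondecreasing.

Inside $W$ consider the chain of proper extensions
\[ \sigma_0:=\lambda,\qquad \sigma_{i+1}:=G(\sigma_i,t_{\sigma_i}), \]
and let $\alpha:=\lim_i 0.\sigma_i$. Every $\sigma_{i+1}$ ends in $01$. Therefore $\alpha\in(0,1)$, each $\sigma_i$ is an initial segment of $\alpha$, and $\alpha-0.\sigma_i<2^{-|\sigma_i|}$.

For large $t$, the sets $P[t]$ and $P$ contain the same strings of length at most $\ell(|\sigma_i|)$. So there is a $\tau\in P$ with $\sigma_i\preceq\tau\preceq F(\sigma_i,t_{\sigma_i})\preceq\sigma_{i+1}$. As $i$ is arbitrary, infinitely many initial segments of $\alpha$ lie in~$P$.

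\smallskip

\emph{Claim.} For every $w\in W$ there is an $i$ with $w=\sigma_i$ or $w\leftof\sigma_i$.

\smallskip

\emph{Proof.} This holds for $\lambda$, and we show that it passes from $w$ to $G(w,t)$. If $w\leftof\sigma_i$, then $G(w,t)\leftof\sigma_i$, because $G(w,t)$ extends $w$. If $w=\sigma_i$, there are three cases:
\begin{itemize}
\item For $t<t_w$ we have $F(w,t)\leftof F(w,t_w)$, so $G(w,t)\leftof\sigma_{i+1}$.
\item For $t=t_w$ we have $G(w,t)=\sigma_{i+1}$.
\item For $t>t_w$ we have $F(w,t)=F(w,t_w)$ and $0^{t+1}1\leftof 0^{t_w+1}1$, so again $G(w,t)\leftof\sigma_{i+1}$.\hfill$\Diamond$
\end{itemize}

\smallskip

By the claim, $a_n\leq\alpha$ for all $n$. For each of the infinitely many lengths $n=|\sigma_i|$ we have
\[ 0\leq\alpha-a_n\leq\alpha-0.\sigma_i<2^{-n}. \]
Hence $(a_n)_n$ converges to $\alpha$ and witnesses its regaining approximability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
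The set $P:=\{\tau\colon K(\tau)>|\tau|\}$ has c.e.\ complement. Let $\ell(m):=m+2^m$. If some $\sigma$ of length $m$ had no extension in $P$ of length at most $\ell(m)$, then summing over its extensions would give
\[ 1\geq\sum_{\substack{\tau\succeq\sigma\\ |\tau|\leq\ell(m)}}2^{-K(\tau)}
 \geq\sum_{n=m}^{m+2^m}2^{n-m}\cdot 2^{-n}=(2^m+1)\cdot2^{-m}>1. \]
So Lemma~\ref{lemma:padding} applies.
\end{proof}

\section{The Optimal Bound}
\label{section:optimal}

If $\sum_n2^{-f(n)}$ diverges, then every Martin-L\"of random $\beta$ satisfies ${K(\beta\restriction n)>n+f(n)}$ infinitely often. This is due to Solovay for computable $f$ (see~\cite{DH}) and to Miller and Yu~\cite{MY} in general. A different choice of $\ell$ in the preceding proof shows that regainingly approximable numbers attain each of the computable bounds too.

\begin{cor}
For a computable function $f\colon\IN\to\IN$, the following are equivalent.
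\begin{enumerate}
\item The series $\sum_n2^{-f(n)}$ diverges.
\item There is a regainingly approximable $\alpha\in(0,1)$ for which the difference $K(\alpha\restriction n)-n-f(n)$ is unbounded from above.
\item The difference $K(\tau)-|\tau|-f(|\tau|)$ is unbounded from above on~$\Sigma^*$.
\end{enumerate}
\end{cor}

\begin{proof}
$(1)\Rightarrow(2)$: Computably divide $\IN$ into consecutive finite intervals $I_0,I_1,\ldots$ with $\sum_{n\in I_k}2^{-f(n)}\geq2^k$, and put $g(n):=f(n)+k$ for $n\in I_k$. Then $g-f$ tends to infinity, and $\sum_n2^{-g(n)}$ still diverges. Given $m$, we can therefore compute an $\ell(m)\geq m$ with
\[ \sum_{n=m}^{\ell(m)}2^{n-m}\cdot2^{-n-g(n)}>1. \]
By Kraft's inequality, every string of length $m$ has an extension of length at most $\ell(m)$ in $P:=\{\tau\colon K(\tau)>|\tau|+g(|\tau|)\}$. This set has c.e.\ complement, so Lemma~\ref{lemma:padding} applies.

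\smallskip

$(2)\Rightarrow(3)$: Consider the initial segments of $\alpha$.

\smallskip

$(3)\Rightarrow(1)$: By the Kraft--Chaitin theorem~\cite[Section~3.6]{DH}, every computable $d\colon\Sigma^*\to\IN$ with $\sum_\tau2^{-d(\tau)}<\infty$ satisfies $K\leq d+O(1)$. If the series in (1) converged, this would apply to $d(\tau):=|\tau|+f(|\tau|)$, contrary to~(3).
\end{proof}

For example, some regainingly approximable $\alpha$ satisfies
\[ K(\alpha\restriction n)>n+\log_2n+\log_2\log_2n \]
for infinitely many~$n$.

\section{Turing Degrees and Splitting}
\label{section:degrees}

For $A\subseteq\IN$ let $2^{-A}:=\sum_{a\in A}2^{-(a+1)}$. Following~\cite{HHJ}, a c.e.\ set $A$ is called \emph{regainingly approximable} if $2^{-A}$ has this property. The next theorem was proved there by a construction with movable markers. We observe that Dekker's deficiency set~\cite{Dek} already has the required properties.

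\begin{theorem}[{\cite[Section~5]{HHJ}}]
Each c.e.\ set $A$ is Turing equivalent to a regainingly approximable set.
\end{theorem}

\begin{proof}
If $A$ is finite, take the empty set. Otherwise let $f$ be a computable injection with range $A$, and put
\[ D_n:=\{s\colon f(t)<f(s)\text{ for some $t$ with }s<t\leq n\},
 \qquad D:=\bigcup\nolimits_nD_n. \]
The set $D$ is c.e. It is coinfinite because, for each $k$, the $n\geq k$ that minimizes $f(n)$ is not in $D$.

We recall Dekker's proof that $A\equiv_TD$. To decide whether $x\in A$, use $D$ to find an $n\notin D$ with $f(n)>x$; then $x\in A$ exactly if ${x\in\{f(0),\ldots,f(n)\}}$. Conversely, $s\in D$ exactly if $A$ has an element below $f(s)$ that is not among $f(0),\ldots,f(s)$.

Now let $n\notin D$, and let $s\leq n$ belong to $D$, so that $s<n$. Choose $t>s$ with $f(t)<f(s)$. Either $t\leq n$, or else $f(n)<f(t)<f(s)$. In both cases $s\in D_n$. Thus $2^{-D}-2^{-D_n}\leq2^{-n-1}$ for all $n\notin D$, and $D$ is regainingly approximable.
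\end{proof}

Finally, we turn to effective splitting. In the following statement, the case $m=1$ splits a c.e.\ set into two regainingly approximable sets, if we read $f(t)=x+1$ as the enumeration of $x$ at stage $t$. Arbitrary $m$ covers the regular reals of Wu~\cite{Wu}, that is, the finite sums of numbers $2^{-A}$ with $A$ c.e. The parity rule in the proof is taken from~\cite{HHJ}; we only replace the moving markers by a direct recursion.

\begin{theorem}[{\cite[Section~9]{HHJ}}]
Let $f\colon\IN\to\IN$ be a computable function that takes each positive value at most $m$ times. Uniformly in $f$, one can compute a partition of $\{t\colon f(t)>0\}$ into sets $T_0$ and $T_1$ such that both numbers $\alpha_b:=\sum_{t\in T_b}2^{-f(t)}$ are regainingly approximable.
\end{theorem}

\begin{proof}
For $t\in\IN\cup\{\infty\}$ define an increasing sequence of natural numbers by $S_0[t]:=0$ and
\[ S_{i+1}[t]:=1+\max\bigl(\{S_i[t]\}\cup\{u<t\colon 0<f(u)\leq S_i[t]\}\bigr), \]
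and write $S_i:=S_i[\infty]$. If $t\geq S_i$, then induction on $j$ gives $S_j[t]=S_j$ for all $j\leq i$. For $t\in\IN$ with $f(t)>0$, compute the least $k$ with $f(t)\leq S_k[t]$. Put $t$ into $T_0$ if $k$ is odd and into $T_1$ if $k$ is even.

Suppose that $t\geq S_i$ and $0<f(t)\leq S_i$. Then $i>0$, and $f(t)>S_{i-1}$ by the definition of $S_i$, so $k=i$. Consequently, if $i\equiv b\pmod 2$, then every $t\in T_b$ with $t\geq S_i$ has $f(t)>S_i$. Let $a_n$ be the sum of $2^{-f(t)}$ over all $t\in T_b$ with $t<n+m$. For each such $i$ with $n:=S_i-m\geq0$ we obtain
\[ \alpha_b-a_n\leq m\sum_{j>S_i}2^{-j}=m\cdot2^{-n-m}<2^{-n}.\qedhere \]
\end{proof}

\end{document}
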